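\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{tr}[theorem]{Theorem}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Linkage for ortho-symplectic supergroups]{A short proof of the linkage principle for ortho-symplectic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the linkage principle of Marko and Zubkov for the supergroups $G=SpO(2n|2m+1)$ and $G=SpO(2n|2m)$ in characteristic $p>2$, together with the strong linkage for $G$ and for its Frobenius thickenings $G_rT$. One primitive vector is moved along a chain of positive systems, and the linkage is read off at the first place where it is stopped. The representation theory of $SpO(2|1)$ is not needed.
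\end{abstract}
\maketitle

\section*{Introduction}

The aim of this note is to simplify the proof of the linkage principle for ortho-symplectic supergroups in odd characteristic, which is due to Marko and Zubkov \cite[Theorem 9.2]{mz}. We also obtain their strong linkage theorems for $G_rT$ and for $G$ \cite[Theorem 8.8 and Proposition 9.1]{mz}. No result of \cite{mz} is used.

The proof in \cite{mz}, like the one for $GL(m|n)$ in \cite{mzgl}, adapts the method of Doty \cite{doty}. Induced supermodules attached to a chain of Borel supersubgroups are joined by homomorphisms. The kernels of these homomorphisms are induced from minimal parabolic supersubgroups, and their composition factors are found in rank one. For $SpO(2|1)$ this last task fills Sections 4--7 of \cite{mz}. Pan and Shu \cite{panshu} treated the first Frobenius kernel of a basic classical supergroup by means of a Jantzen filtration and a sum formula. Vay \cite{vay} used a chain of homomorphisms to prove a linkage principle for small quantum groups.

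We keep Doty's observation that suitably normalized baby Verma supermodules for different Borel supersubgroups have the same character, but we replace the homomorphisms and their kernels by a single vector. Given a composition factor $L$, we pass to a quotient in which every nonzero supersubmodule has $L$ as a composition factor. To its lowest weight vector we apply the largest available divided powers of the positive root vectors, one root after another. If the vector survives, then $L$ is the obvious composition factor. If it is killed at some root, then the last nonzero vector along that root is again primitive, and a binomial coefficient shows that its weight gives a linked weight. Parabolic induction and the determination of composition factors in rank one are thereby avoided.

Moving a highest weight vector across a wall is familiar from Serganova's odd reflections, used in characteristic $p$ in \cite{bk, shuw}. Ordering the roots by slope, as we do, is a standard way to obtain a convex order. Refinements of the strong linkage for reductive groups which involve higher powers of $p$ go back to \cite{ds, wong}, and we claim no novelty for the shape of our linkage relation.

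Section 1 contains the notation and the three standard facts that we quote. In Section 2 we construct the chain of positive systems, and Section 3 contains the only computation in rank one. The strong linkage for $G_rT$ is proved in Section 4. In Section 5 we pass to $G$ and translate the result into the terms of \cite{mz}.

\section{Notations}

\subsection{Ortho-symplectic supergroups}

Let $K$ be an algebraically closed field of characteristic $p>2$, and let $G$ be $SpO(2n|2m+1)$ or $SpO(2n|2m)$, as defined in \cite{shuw}. The character group $X$ of the diagonal torus $T$ has a basis $\delta_1,\ldots,\delta_n,\epsilon_1,\ldots,\epsilon_m$. We make this basis orthogonal, with $(\delta_i,\delta_i)=1$ and $(\epsilon_j,\epsilon_j)=-1$. The root system $\Phi$ has even and odd parts
\[\Phi_0=\{\pm\delta_i\pm\delta_{i'},\ \pm2\delta_i,\ \pm\epsilon_j\pm\epsilon_{j'},\ \pm\epsilon_j\},\qquad \Phi_1=\{\pm\delta_i\pm\epsilon_j,\ \pm\delta_i\},\]
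where $i\neq i'$, $j\neq j'$, and the roots $\pm\epsilon_j,\pm\delta_i$ are omitted for $SpO(2n|2m)$.

Put $R=\{\alpha\in\Phi\mid \alpha/2\notin\Phi\}$. A root in $R$ is either isotropic ($\pm\delta_i\pm\epsilon_j$), or odd non-isotropic ($\pm\delta_i$), or even. If $(\alpha,\alpha)\neq0$, we write $\la\lambda,\alpha^\vee\ra=2(\lambda,\alpha)/(\alpha,\alpha)$. For $\lambda\in X$ this is an integer, and it is even when $\alpha$ is odd.

A \emph{positive system} is the set $P$ of roots on which a real linear functional, vanishing on no root, is positive. We denote by $B(P)=T\ltimes U(P)$ the corresponding Borel supersubgroup, and put
\[\rho(P)=\tfrac12\sum_{\beta\in P\cap\Phi_0}\beta-\tfrac12\sum_{\beta\in P\cap\Phi_1}\beta.\]
Fix an arbitrary positive system $\Phi^+$, given by a functional $\varphi$, and let $\rho=\rho(\Phi^+)$. Highest weights are taken with respect to $\Phi^+$ unless we say otherwise.

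\subsection{Superalgebras of distributions}

All supermodules are finite-dimensional and all vectors are homogeneous. We do not distinguish between a supermodule and its parity shift.

Let $r\geq1$, and let the subscript $r$ on a supergroup denote its $r$-th Frobenius kernel. Let $e_\alpha$ be the root vectors of a Chevalley basis, and for even $\alpha$ let $e_\alpha^{(a)}\in\Dist(G)$ be the divided powers. For $\alpha\in R$ we define a number $q_\alpha$, and elements $E_{\alpha,a}\in\Dist(G_r)$ of weight $a\alpha$ for $0\leq a<q_\alpha$, as follows:
\[\begin{array}{lll}
\alpha\text{ isotropic:} & q_\alpha=2, & E_{\alpha,0}=1,\quad E_{\alpha,1}=e_\alpha;\\[2pt]
\alpha\text{ odd non-isotropic:} & q_\alpha=2p^r, & E_{\alpha,2a}=e_{2\alpha}^{(a)},\quad E_{\alpha,2a+1}=e_\alpha e_{2\alpha}^{(a)};\\[2pt]
\alpha\text{ even:} & q_\alpha=p^r, & E_{\alpha,a}=e_\alpha^{(a)}.
\end{array}\]
We use the following standard facts.

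\begin{enumerate}
\item[(A)] (The PBW theorem; see \cite[Sections 3 and 4]{shuw} and \cite[Section 3]{shibata}.) For every positive system $P$, the products $\prod_{\alpha\in R\cap P}E_{\alpha,a_\alpha}$, taken in a fixed order, form a basis of $\Dist(U(P)_r)$. Multiplication gives a bijection
\[\Dist(U(-P)_r)\otimes\Dist(T_r)\otimes\Dist(U(P)_r)\to\Dist(G_r).\]
The superalgebra $\Dist(G)$ is generated by $\Dist(T)$, the odd root vectors and the divided powers of the even root vectors.
\item[(B)] A $G$-supermodule is the same as a $\Dist(G)$-supermodule with a compatible action of $T$ \cite[Theorem 2.8]{shuw}. Likewise, a $G_rT$-supermodule is the same as a $\Dist(G_r)$-supermodule with a compatible action of $T$ (cf.\ \cite[Section 2]{mzgl}).
\item[(C)] In a finite-dimensional Hopf superalgebra $H$, the elements annihilated from the left by the augmentation ideal form a line. (This is the uniqueness of integrals \cite{ls}; the super case follows by applying it to the Hopf algebra $H\rtimes\mathbb{Z}_2$.)
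\end{enumerate}

A nonzero weight vector in a $G_rT$-supermodule is \emph{$P$-primitive} if it is killed by $E_{\alpha,a}$ for all $\alpha\in R\cap P$ and $0<a<q_\alpha$. The \emph{baby Verma supermodule}
\[Z_P(\nu)=\Dist(G_r)\otimes_{\Dist(B(P)_r)}K_\nu\qquad(\nu\in X)\]
is the universal $G_rT$-supermodule generated by a $P$-primitive vector of weight $\nu$. By (A) it is free of rank one over $\Dist(U(-P)_r)$, and
\begin{equation}\label{ch}
\mathrm{ch}\,Z_P(\nu)=e^\nu\prod_{\alpha\in R\cap P}\bigl(1+e^{-\alpha}+\cdots+e^{-(q_\alpha-1)\alpha}\bigr).
\end{equation}
We abbreviate $Z_{\Phi^+}(\lambda)$ to $Z_r(\lambda)$.

\subsection{Linkage}

The \emph{blocks} of $G$ are the classes of the equivalence relation on simple supermodules generated by the non-vanishing of $\mathrm{Ext}^1_G$. We regard them as sets of highest weights.

For $\lambda\in X$ and $\alpha\in R\cap\Phi^+$, we call $\lambda\to\lambda-b\alpha$ an \emph{$r$-step} in each of the following cases:
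\begin{enumerate}
\item $\alpha$ is isotropic, $b=1$, and $p$ divides $(\lambda+\rho,\alpha)$;
\item $\alpha$ is odd non-isotropic, and for some $1\leq s\leq r$ we have
\[0<b<2p^s,\qquad b\equiv\la\lambda+\rho,\alpha^\vee\ra\pmod{2p^s};\]
\item $\alpha$ is even, and for some $1\leq s\leq r$ we have
\[0<b<p^s,\qquad b\equiv\la\lambda+\rho,\alpha^\vee\ra\pmod{p^s}.\]
\end{enumerate}
Case (2) does not occur for $SpO(2n|2m)$. An $r$-step is also an $r'$-step for every $r'\geq r$.

\section{Adjacent positive systems}

No two roots in $R\cap\Phi^+$ are proportional. Hence, for a generic linear functional $\psi$, the slopes $\psi(\alpha)/\varphi(\alpha)$ of these roots are distinct. List the roots as $\alpha_1,\ldots,\alpha_N$ so that their slopes satisfy $t_1>\cdots>t_N$, and write $q_i=q_{\alpha_i}$. As $t$ decreases from $+\infty$ to $-\infty$, the functionals $\psi-t\varphi$ define positive systems
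\[-\Phi^+=P_0,\ P_1,\ \ldots,\ P_N=\Phi^+,\qquad R\cap P_i=\{\alpha_1,\ldots,\alpha_i,-\alpha_{i+1},\ldots,-\alpha_N\}.\]
The functional $\gamma_i=\psi-t_i\varphi$ vanishes on $\alpha_i$, and the set of roots on which it is positive is $P_{i-1}\cap P_i$. For $\lambda\in X$ and $0\leq i\leq N$, put
\[\lambda\la i\ra=\lambda-\sum_{j>i}(q_j-1)\alpha_j.\]

\begin{lm}\label{rho}
For $1\leq i\leq N$ there is $\xi\in X$ such that
\[(\lambda\la i-1\ra,\alpha_i)-\tfrac12(\alpha_i,\alpha_i)=(\lambda+\rho+p^r\xi,\alpha_i).\]
\end{lm}
\begin{proof}
The difference $\rho(P_j)-\rho(P_{j-1})$ is $-\alpha_j$ if $\alpha_j$ is isotropic, and $\alpha_j$ otherwise. So in passing from $j-1$ to $j$, the weight $\lambda\la j\ra+\rho(P_j)$ changes by $0$ or by $q_j\alpha_j\in p^rX$, respectively. Therefore $\lambda\la i-1\ra+\rho(P_{i-1})\in\lambda+\rho+p^rX$, and it remains to show that $(\rho(P_{i-1}),\alpha_i)=-\frac12(\alpha_i,\alpha_i)$.

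In the complex Lie superalgebra with root system $\Phi$, the sum of the root spaces on which $\gamma_i$ is positive is stable under $\mathrm{ad}\,e_{\pm\alpha_i}$. The supercommutator $[e_{\alpha_i},e_{-\alpha_i}]$ therefore has supertrace zero on this sum. This says that $(\rho(P_{i-1})+\rho(P_i),\alpha_i)=0$. Since $(\rho(P_i)-\rho(P_{i-1}),\alpha_i)=(\alpha_i,\alpha_i)$ in all cases, the claim follows.
\end{proof}

\begin{lm}\label{wall}
Let $v$ be a $P_{i-1}$-primitive vector, and let $c<q_i$ be the largest index such that $w=E_{\alpha_i,c}v\neq0$. Then $w$ is $P_i$-primitive.
\end{lm}
\begin{proof}
Let $\nu$ be the weight of $v$. By (A), the supermodule $\Dist(G_r)v$ is spanned by the vectors $E_{\alpha_i,a}v$ and by weight vectors on whose weights $\gamma_i$ is smaller than $\gamma_i(\nu)$. Let $\beta\in P_i$ and $a>0$. If $\gamma_i(\beta)>0$, it follows that $\nu+c\alpha_i+a\beta$ is not a weight of this supermodule. Otherwise $\beta$ is a positive multiple of $\alpha_i$, and the same holds by the maximality of $c$.
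\end{proof}

\section{A computation in rank one}

We use the following consequence of Lucas' theorem. For $t\in\mathbb{Z}$, if $p$ divides $\binom tj$ for $j=1,p,\ldots,p^{s-1}$, then $p^s\mid t$. Conversely, if $p^s\mid t$, then $p$ divides $\binom tj$ for all $0<j<p^s$.

\begin{lm}\label{rankone}
Let $\alpha\in R$, and let $v\neq0$ be a vector of weight $\nu$ which is killed by $E_{-\alpha,a}$ for $0<a<q_\alpha$. Let $c<q_\alpha$ be the largest index such that $E_{\alpha,c}v\neq0$, and assume that $b=q_\alpha-1-c$ is positive.
\begin{enumerate}
\item If $\alpha$ is isotropic, then $b=1$ and $p\mid(\nu,\alpha)$.
\item If $\alpha$ is odd non-isotropic, then $b<2p^s$ and $b\equiv\la\nu,\alpha^\vee\ra-1\pmod{2p^s}$ for some $1\leq s\leq r$.
\item If $\alpha$ is even, then $b<p^s$ and $b\equiv\la\nu,\alpha^\vee\ra-1\pmod{p^s}$ for some $1\leq s\leq r$.
\end{enumerate}
\end{lm}
\begin{proof}
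(1) Both $e_\alpha$ and $e_{-\alpha}$ kill $v$, while $[e_\alpha,e_{-\alpha}]v=\pm(\nu,\alpha)v$.

(3) Put $e=e_\alpha$, $f=e_{-\alpha}$ and $k=\la\nu,\alpha^\vee\ra$. The usual commutation rule for divided powers \cite[Lemma 26.2]{hum} gives
\begin{equation}\label{sl2}
f^{(j)}e^{(c+j)}v=\binom{-k-c}{j}e^{(c)}v\qquad(1\leq j\leq b).
\end{equation}
The left-hand side is zero, so all these binomial coefficients are divisible by $p$. Choose $s$ with $p^{s-1}\leq b<p^s$. Then $1\leq s\leq r$, and $p^s$ divides $k+c=k+p^r-1-b$.

(2) Put $x=e_\alpha$, $y=e_{-\alpha}$, $e=e_{2\alpha}$, $h=[e_{2\alpha},e_{-2\alpha}]$ and $k=\la\nu,(2\alpha)^\vee\ra$, so that $\la\nu,\alpha^\vee\ra=2k$. After rescaling $x$ and $y$, which does not affect $c$, the relations of $\mathfrak{spo}(2|1)$ read $x^2=e$, $[x,y]=h$ and $[y,e]=x$. In $\Dist(G)$ we then have $ye^{(a)}=e^{(a)}y+xe^{(a-1)}$, where $e^{(-1)}=0$. Since $yv=0$, it follows that
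\[y\,e^{(a)}v=xe^{(a-1)}v,\qquad y\,xe^{(a)}v=(h-xy)e^{(a)}v=(k+a)e^{(a)}v.\]
We know that $E_{\alpha,c+1}v=0$. The first formula shows that $c$ is not odd, say $c=2a$, and the second one gives $p\mid k+a$.

Now $b=2b'+1$ with $b'=p^r-1-a$, and $a$ is the largest index below $p^r$ such that $e^{(a)}v\neq0$. There is $1\leq s\leq r$ with $b'<p^s$ and $b'\equiv k-1\pmod{p^s}$. Indeed, for $b'=0$ we take $s=1$ and use $p\mid k+a$, and for $b'>0$ we apply the argument of (3) to the even root $2\alpha$. Hence $b<2p^s$ and $b\equiv2k-1\pmod{2p^s}$.
\end{proof}

\section{Strong linkage for $G_rT$}

\subsection{Preliminaries}

The $\lambda$-weight space of $Z_r(\lambda)$ is one-dimensional and generates it, so $Z_r(\lambda)$ has a unique simple quotient $L_r(\lambda)$. Every simple $G_rT$-supermodule is of this form, because a weight vector whose weight maximizes $\varphi$ is $\Phi^+$-primitive. The character of $L_r(\lambda)$ is $e^\lambda$ plus terms $e^\nu$ with $\varphi(\nu)<\varphi(\lambda)$. These characters are thus linearly independent, and the composition factors of any supermodule are determined by its character.

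The first lemma is Doty's observation \cite{doty}.

\begin{lm}\label{characters}
The supermodules $Z_{P_i}(\lambda\la i\ra)$, for $0\leq i\leq N$, and the induced supermodule $Z'_r(\lambda)=\mathrm{ind}^{G_rT}_{B(-\Phi^+)_rT}K_\lambda$ have the same composition factors as $Z_r(\lambda)$.
\end{lm}
\begin{proof}
Replacing $\alpha_j$ by $-\alpha_j$ multiplies the product in \eqref{ch} by $e^{(q_j-1)\alpha_j}$, and the definition of $\lambda\la i\ra$ cancels these factors. So $Z_{P_i}(\lambda\la i\ra)$ has the character of $Z_r(\lambda)$. So does $Z'_r(\lambda)$, which is $\Dist(U(\Phi^+)_r)^*\otimes K_\lambda$ as a $T$-supermodule.
\end{proof}

\begin{lm}\label{socle}
Every nonzero supersubmodule of $Z_{P_0}(\lambda\la0\ra)$ contains the $\lambda$-weight space. This weight space generates a copy of $L_r(\lambda)$.
\end{lm}
\begin{proof}
The supermodule $Z_{P_0}(\lambda\la0\ra)$ is free of rank one over the Hopf superalgebra $\Dist(U(\Phi^+)_r)$. By (C), its $\Phi^+$-primitive vectors lie on one line. This line is the $\lambda$-weight space, because $\lambda$ is the highest weight. Every nonzero supersubmodule has a $\Phi^+$-primitive vector and so contains this line. The supersubmodule generated by the line is therefore simple, and its highest weight is $\lambda$.
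\end{proof}

\subsection{Following one vector}

\begin{pr}\label{onestep}
Let $L\not\simeq L_r(\lambda)$ be a composition factor of $Z_r(\lambda)$. Then there is an $r$-step $\lambda\to\lambda'$ such that $L$ is a composition factor of $Z_r(\lambda')$.
\end{pr}
\begin{proof}
By Lemma \ref{characters}, $L$ is a composition factor of $Z=Z_{P_0}(\lambda\la0\ra)$. Let $M$ be a quotient of $Z$ of the least dimension which still has $L$ as a composition factor. By minimality,
\begin{equation}\label{min}
\text{every nonzero supersubmodule of $M$ has $L$ as a composition factor.}
\end{equation}
Let $v_0\in M$ be the image of the generator of $Z$, and put
\[v_i=E_{\alpha_i,q_i-1}\,v_{i-1}\qquad(1\leq i\leq N).\]
The vector $v_i$ has weight $\lambda\la i\ra$. By Lemma \ref{wall}, it is $P_i$-primitive as long as it is nonzero.

Suppose that $v_N\neq0$. Then the kernel of $Z\to M$ does not contain the $\lambda$-weight space. By Lemma \ref{socle}, $M=Z$ and $M$ contains $L_r(\lambda)$, contrary to \eqref{min}.

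Hence there is $i$ with $v_{i-1}\neq0$ and $v_i=0$. Write $\alpha=\alpha_i$, let $c<q_i$ be the largest index with $w=E_{\alpha,c}v_{i-1}\neq0$, and put
\[b=q_i-1-c>0,\qquad\lambda'=\lambda-b\alpha.\]
By Lemma \ref{wall}, $w$ is $P_i$-primitive, and its weight is $\lambda\la i\ra-b\alpha=\lambda'\la i\ra$. Thus $w$ generates a nonzero quotient of $Z_{P_i}(\lambda'\la i\ra)$. By \eqref{min} and Lemma \ref{characters}, $L$ is a composition factor of $Z_r(\lambda')$.

Since $-\alpha\in P_{i-1}$, Lemma \ref{rankone} applies to $v_{i-1}$, with $\nu=\lambda\la i-1\ra$. By Lemma \ref{rho}, if $\alpha$ is isotropic, then $(\nu,\alpha)\equiv(\lambda+\rho,\alpha)\pmod p$. Otherwise $\la\nu,\alpha^\vee\ra-1$ is congruent to $\la\lambda+\rho,\alpha^\vee\ra$ modulo $2p^r$ for odd $\alpha$, and modulo $p^r$ for even $\alpha$. So the three cases of Lemma \ref{rankone} say precisely that $\lambda\to\lambda'$ is an $r$-step.
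\end{proof}

\begin{tr}\label{strong}
If $L_r(\mu)$ is a composition factor of $Z_r(\lambda)$ or of $Z'_r(\lambda)$, then there is a chain of $r$-steps
\[\lambda=\lambda_0\to\lambda_1\to\cdots\to\lambda_t=\mu\qquad(t\geq0).\]
\end{tr}
\begin{proof}
By Lemma \ref{characters} it suffices to consider $Z_r(\lambda)$. Apply Proposition \ref{onestep} repeatedly, as long as $\lambda_j\neq\mu$. Each step lowers $\varphi(\lambda_j)$ by at least $\min_{\alpha\in\Phi^+}\varphi(\alpha)>0$. On the other hand $\varphi(\lambda_j)\geq\varphi(\mu)$, because $\mu$ is a weight of $Z_r(\lambda_j)$. So the process ends at $\mu$.
\end{proof}

\section{Linkage for $G$}

Let $L(\mu)$ denote the simple $G$-supermodule of highest weight $\mu$. We say that a $G$-supermodule \emph{has highest weight} $\lambda$ if it is generated by a vector of weight $\lambda$, and $\varphi(\nu)\leq\varphi(\lambda)$ for all its weights $\nu$. The Weyl supermodule $V(\lambda)$ is an example.

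\begin{pr}\label{forG}
If $L(\mu)$ is a composition factor of a $G$-supermodule $M$ of highest weight $\lambda$, then for all sufficiently large $r$ there is a chain of $r$-steps from $\lambda$ to $\mu$.
\end{pr}
\begin{proof}
As $M$ has finitely many weights, for large $r$ every $e_\beta^{(a)}$ with $\beta\in\Phi_0$ and $a\geq p^r$ acts on $M$ as zero. By (A) and (B), the $G_rT$-supersubmodules of $M$ are then the same as its $G$-supersubmodules. Hence $M$ is a quotient of $Z_r(\lambda)$, and $L(\mu)$ restricts to $L_r(\mu)$. Theorem \ref{strong} applies.
\end{proof}

We now compare $r$-steps with the three relations that appear in \cite{mz}, where $\Phi^+$ is the standard positive system. Let $\lambda\to\mu=\lambda-b\alpha$ be an $r$-step.

In case (1), the weights are \emph{$r$-simply-isotropically-odd-linked} by the definition of this term.

In case (2), $\alpha=\delta_j$ for some $j$. Let $l=\sum_{i<r}a_ip^i$, with $0\leq a_i<p$, be the least non-negative residue of the integer $(\lambda+\rho,\alpha)-\frac12$ modulo $p^r$. The weights are called \emph{$r$-simply-non-isotropically-odd-linked} if $\mu=\lambda-(l-l')\alpha$ for some $l'$ in the list of \cite[Proposition 7.9]{mz}. Since $\la\lambda+\rho,\alpha^\vee\ra\equiv2l+1\pmod{2p^r}$, our step has $b=1+2\sum_{i<s}a_ip^i$, so that
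\[l'=l-b=(l-1)-\sum_{i<s}2a_ip^i.\]
In the notation of \cite{mz} this is $\ell_{l-1}(w)$, where $w$ is the first word of $W_{s-1}\subset W^r$, the one beginning with exactly $s$ symbols $\geq$. This word is of the first kind, so $l'$ is on the list in each of its three cases.

In case (3), put $k=\la\lambda+\rho,\alpha^\vee\ra-1$, so that $\la\mu+\rho,\alpha^\vee\ra-1=k-2b$. The term \emph{$(\alpha,r)$-linked} is not redefined in \cite{mz}, which refers to \cite{mzgl} for the even case. We take it to mean linkage in rank one along $\alpha$, that is, that $k$ and $k-2b$ lie in the same block of $SL(2)_rT$. Our step gives more. If $v$ generates the baby Verma module of $SL(2)_rT$ of highest weight $k$, then the commutation rule used in \eqref{sl2} gives
\[e^{(j)}f^{(b)}v=(-1)^j\binom{b-k-1}{j}f^{(b-j)}v=0\qquad(1\leq j\leq b),\]
because $p^s\mid b-k-1$ and $b<p^s$. So $k-2b$ is even the highest weight of a composition factor of that module. The defect is also respected: if $p^d$ exactly divides $k+1$, then $d<s$, and hence $k-2b\equiv-k-2\pmod{2p^{d+1}}$.

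Thus an $r$-step satisfies the alternative with the same number in \cite[Theorem 8.8 and Proposition 9.1]{mz}. These two results follow from Theorem \ref{strong} and Proposition \ref{forG}, and the next theorem contains \cite[Theorem 9.2]{mz}.

\begin{tr}\label{final}
Let $\lambda$ and $\mu$ lie in the same block of $G$. Then there are $r\geq1$ and weights $\lambda=\lambda_0,\lambda_1,\ldots,\lambda_t=\mu$ in $X$ such that, for each $i$, either $\lambda_{i-1}\to\lambda_i$ or $\lambda_i\to\lambda_{i-1}$ is an $r$-step.

In particular, for the standard positive system, any two consecutive weights are $r$-simply-isotropically-odd-linked, $r$-simply-non-isotropically-odd-linked, or $(\alpha,r)$-linked for an even root $\alpha$.
\end{tr}
\begin{proof}
Since $r$ may be increased, it is enough to treat a non-split exact sequence
\[0\to L(\mu)\to M\to L(\lambda)\to0.\]
Suppose that $\varphi(\lambda)\geq\varphi(\mu)$. A vector of weight $\lambda$ outside $L(\mu)$ generates $M$, for otherwise it would generate a complement to $L(\mu)$. So $M$ has highest weight $\lambda$, and Proposition \ref{forG} gives a chain of $r$-steps from $\lambda$ to $\mu$.

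Suppose that $\varphi(\lambda)<\varphi(\mu)$, and consider the dual sequence
\[0\to L(\lambda)^*\to M^*\to L(\mu)^*\to0.\]
With respect to $-\Phi^+$, its outer terms have highest weights $-\lambda$ and $-\mu$. The previous case, applied to $-\Phi^+$ and $-\varphi$, gives a chain of $r$-steps from $-\mu$ to $-\lambda$ relative to $-\Phi^+$. As $\rho(-\Phi^+)=-\rho$, changing all signs turns it into a chain of $r$-steps from $\mu$ to $\lambda$ relative to $\Phi^+$.

The last assertion follows from the comparison made before the theorem.
\end{proof}

\end{document}
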